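# A Variational Proof of the Bang-Bang Property for Concave Multifunctions

Claude

*Autonomous unpublished manuscript*

*Abstract* - We give a short, self-contained proof of the bang-bang theorem of Bressan and Piccoli for "concave" multifunctions. Among the trajectories with prescribed values at the nodes of a fine partition, any one of largest $L^2$ norm is shown to be bang-bang. The argument rests on Ascoli's theorem and a dimension count. It uses neither Baire category nor Lyapunov's convexity theorem.

## 1 - Introduction.

This note gives an elementary proof of the main theorem of Bressan and Piccoli [6].

Throughout, $F$ is a Hausdorff continuous multifunction on $\mathbb R\times\mathbb R^n$ whose values are nonempty compact convex subsets of $\mathbb R^n$. A *solution* is an absolutely continuous function such that
$$\dot x(t)\in F(t,x(t))\qquad\text{for a.e. } t\in[a,b].\tag{1.1}$$
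It is *extremal* if $\dot x(t)$ belongs, for a.e. $t$, to the set $\operatorname{ext}F(t,x(t))$ of extreme points. The multifunction has the *bang-bang property* when each solution, on any interval, shares both endpoints with an extremal solution. This is classical for linear control systems [11]. Theorem 2 of [6] extends it to multifunctions which admit enough local affine selections.

The proof in [6] is the only one known to us. It constructs two systems of measurable selections and applies Lyapunov's theorem to obtain nearly extremal solutions. It then reaches exactly extremal ones through Baire's theorem, in the line of [7, 9], using the upper semicontinuity of the likelihood functional of [3].

Here the extremal solution is obtained in one step, as a maximizer of
$$J(x)=\int_a^b|x(t)|^2\,dt .\tag{1.2}$$
Suppose that a solution $x$ is not extremal. The affine selections then provide a linear equation $\dot w=A(t)w+u(t)v(t)$, with a scalar control $u$, whose small trajectories make *both* $x+w$ and $x-w$ exact solutions of (1.1). Keeping the endpoints fixed imposes only $n$ linear conditions on $u$. Hence $x$ is the midpoint of two distinct competitors, and cannot maximize the strictly convex functional $J$.

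Several ingredients have a history. Two-sided perturbations found by counting dimensions are the core of Lindenstrauss's proof [12] of Lyapunov's theorem, and of the treatment of linear systems in [1, 11]. Balder [2] used extreme points for problems with linear dynamics and concave cost, of the kind studied in [8]. Optimizing an auxiliary integral over the relaxed solutions is the idea behind Zagatti's integro-extremization [14] and behind the "dual" category method [4, 5, 13], where the functional is linear and generic. From [6] we keep the subdivision of the time interval and the use of a linear equation built from affine selections. What we add is the observation that the concavity conditions yield exactly symmetric perturbations. The extreme point argument therefore applies directly to the nonlinear inclusion, although its solution set need not be convex.

Sections 2 and 3 contain the whole proof. The last two sections are complements, which recover Theorem 1 and Proposition 1 of [6].

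## 2 - Preliminaries.

We write $|\cdot|$ for the euclidean norm and $\operatorname{co}$ for the convex hull. Sets of solutions carry the uniform norm $\|\cdot\|_\infty$. For a point $y$ of a compact convex set $K\subset\mathbb R^n$, the hypotheses of [6] involve the quantity
$$h(y,K)=\sup\left\{\Big(\int_0^1|f(s)-y|^2ds\Big)^{1/2};\ \ f:[0,1]\to K,\ \int_0^1f(s)\,ds=y\right\}.\tag{2.1}$$
Taking $f=y+d$ on one half of $[0,1]$ and $f=y-d$ on the other, we get
$$y\pm d\in K\quad\Longrightarrow\quad h(y,K)\ge|d|.\tag{2.2}$$
A formula containing $\pm$ is always meant to hold for both signs. Section 3 uses no property of $h$ other than (2.2).

The next two lemmas are standard and go back to Filippov [10]. We include their proofs.

**Lemma 1.** *Every uniformly bounded sequence of solutions of (1.1) has a subsequence which converges uniformly to a solution.*

*Proof.* Since $F$ is bounded on compact sets, the solutions have a common Lipschitz constant. By Ascoli's theorem, a subsequence $x_k$ converges uniformly to a Lipschitz function $x$. Let $x$ be differentiable at $t<b$, and let $C$ be the closed $\eta$-neighborhood of $F(t,x(t))$, with $\eta>0$. For small $s>0$ and large $k$ we have $\dot x_k\in C$ a.e. on $[t,t+s]$. As $C$ is closed and convex, it contains the average $(x_k(t+s)-x_k(t))/s$. Letting $k\to\infty$, then $s\to0$, then $\eta\to0$, we obtain $\dot x(t)\in F(t,x(t))$. ∎

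**Lemma 2.** *Let $K\subset\mathbb R^k\times\mathbb R^m$ be compact. For $p$ in the projection of $K$ on $\mathbb R^k$, let $s(p)$ be the lexicographically largest point of the fiber $\{q;\ (p,q)\in K\}$, obtained by maximizing $q_1$, then $q_2$, and so on. Then $s$ is a Borel function.*

*Proof.* One has $s_j(p)\ge c$ if and only if $(p,s_1(p),\dots,s_{j-1}(p))$ lies in the projection of $K\cap\{q_j\ge c\}$ on the first $k+j-1$ coordinates. This projection is compact, so each $s_j$ is Borel by induction on $j$. ∎

## 3 - The main result.

Conditions (C1) and (C2) below are those of [6, Theorem 2], with the affine maps written in terms of the increment $z$ of the state.

**Theorem 1.** *Assume that, for every $(t,x)$ and every $y\in F(t,x)$, the following hold.*

(C1) *There is an $n\times n$ matrix $A$ such that*
$$y+Az\in F(t,x+z)\qquad\text{for }|z|\le\rho(t,x),$$
*where the function $\rho$ has a positive infimum on each compact set.*

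(C2) *For every $\varepsilon>0$ there are $\delta>0$, a matrix $A$ and points $y_0,\dots,y_n$ such that $y\in\operatorname{co}\{y_0,\dots,y_n\}$ and, for each $i$,*
$$h(y_i,F(t,x))\le\varepsilon,\qquad\quad y_i+Az\in F(t,x+z)\quad\text{for }|z|\le\delta .$$

*Then $F$ has the bang-bang property. More precisely, given a solution $x^*$ on $[a,b]$ and $\eta>0$, there is an extremal solution $x$ with*
$$x(a)=x^*(a),\qquad x(b)=x^*(b),\qquad\|x-x^*\|_\infty<\eta .$$

*Proof.* **1.** We first deduce from (C2) the following condition.

(C2′) *If $y\in F(t,x)$ is not an extreme point, there are a vector $v\ne0$, a matrix $A$ and $\delta>0$ such that*
$$y+Az\pm v\in F(t,x+z)\qquad\text{for }|z|\le\delta .$$

Indeed, $h(y,F(t,x))>0$ by (2.2). Apply (C2) with $\varepsilon<h(y,F(t,x))$. No $y_i$ can equal $y$, so $y$ is not an extreme point of the polytope $P=\operatorname{co}\{y_0,\dots,y_n\}$. Thus $y\pm v\in P$ for some $v\neq0$. By convexity, $P+Az\subseteq F(t,x+z)$ for $|z|\le\delta$, which gives (C2′).

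**2.** Next we choose the solution. Let $M>0$ bound the values of $F$ on the tube $\{(t,\xi);\ t\in[a,b],\ |\xi-x^*(t)|\le\eta\}$. Take a partition $a=t_0<\dots<t_N=b$ with mesh smaller than $\eta/(2M)$, and let $S$ be the set of solutions which agree with $x^*$ at every node. Then
$$\|x-x^*\|_\infty<\eta\qquad\text{for all }x\in S.\tag{3.1}$$
Otherwise $|x-x^*|$ would reach the value $\eta$ at a first time $\tau$, say $\tau\in[t_{j-1},t_j]$, and we would get $\eta\le2M(\tau-t_{j-1})<\eta$.

The set $S$ contains $x^*$ and is compact by Lemma 1. From now on, $x\in S$ is a maximizer of the functional $J$ in (1.2). We show that $x$ is extremal.

**3.** Fix $r$ with $0<r\le\inf_{t\in[a,b]}\rho(t,x(t))$, and consider
$$K_r=\big\{(t,y,v,A);\ \ t\in[a,b],\ \ y+Az\pm v\in F(t,x(t)+z)\ \text{ for all }|z|\le r\big\}.\tag{3.2}$$
This set is closed because $F$ and $x$ are continuous. It is also bounded: if $M'$ bounds the values of $F$ occurring in (3.2), then $|y|,|v|\le M'$ and $\|A\|\le2M'/r$.

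For a.e. $t$, the fiber of $K_r$ over $(t,\dot x(t))$ is nonempty, since by (C1) it contains a pair $(0,A)$. Let $(v_r(t),A_r(t))$ be its lexicographically largest element, the coordinates of $v$ being listed first. The functions $v_r,A_r$ are bounded, and they are measurable by Lemma 2.

The fiber is invariant under $(v,A)\mapsto(-v,A)$. Hence $v_r(t)\neq0$ as soon as the fiber contains some pair with $v\ne0$. By (C2′), at every $t$ where (1.1) holds,
$$\dot x(t)\notin\operatorname{ext}F(t,x(t))\quad\Longrightarrow\quad v_r(t)\ne0\ \text{ for all sufficiently small }r.\tag{3.3}$$

**4.** We claim that $v_r=0$ a.e., for each $r$ as above. Fix an interval $I=[t_{j-1},t_j]$. To each real polynomial $u$ of degree at most $n$, associate the solution $w$ on $I$ of the linear Cauchy problem
$$\dot w=A_r(t)w+u(t)v_r(t),\qquad w(t_{j-1})=0.\tag{3.4}$$
The map $u\mapsto w(t_j)$ is linear, from a space of dimension $n+1$ into $\mathbb R^n$. So $w(t_j)=0$ for some $u\not\equiv0$. Multiplying $u$ by a small positive constant, we can assume that $|u|\le1$ and $|w|\le r$ on $I$. Extend $w$ by zero outside $I$.

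Using (3.2) with $z=\pm w(t)$ and the convexity of the values of $F$, we find
$$\dot x\pm\dot w=\dot x+A_r(\pm w)\pm u\,v_r\in F(t,x\pm w)\qquad\text{a.e. on }I.$$
Therefore $x\pm w\in S$, and the maximality of $x$ yields
$$2J(x)\ge J(x+w)+J(x-w)=2J(x)+2J(w).$$
Thus $w\equiv0$, and (3.4) reduces to $u\,v_r=0$ a.e. on $I$. Since $u$ has finitely many zeros and $j$ was arbitrary, the claim follows.

Outside a single null set, we now have $v_{1/m}(t)=0$ for all large integers $m$. By (3.3), $x$ is extremal. It has the same endpoints as $x^*$ and satisfies (3.1), so the proof is complete. ∎

*Remark 1.* Condition (C2) was used only in Step 1. The theorem thus holds under (C1) and (C2′), which do not mention $h$. Condition (C1) alone is not enough, by the counterexample in [6, Section 6].

*Remark 2.* As in [6], $F$ may be defined only on an open set $\Omega\subset\mathbb R\times\mathbb R^n$. One takes $\eta$ and $r$ so small that the tubes in Steps 2 and 3 lie in $\Omega$, and applies Lemma 1 to solutions whose graphs stay in a fixed compact subset of $\Omega$.

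## 4 - The set of extremal solutions.

In [6] the extremal solutions with given endpoints are also shown to form a dense $G_\delta$, by means of an equivalence valid for every continuous $F$. For completeness we prove these statements too, again with no appeal to the semicontinuity of $h$.

In this section (C1) and (C2) are not assumed. Let $\Sigma=\Sigma(a,b,p,q)$ be the set of solutions on $[a,b]$ with $x(a)=p$ and $x(b)=q$. By Lemma 1 it is a complete metric space.

**Proposition 1.** *The extremal solutions in $\Sigma$ form a $G_\delta$ subset of $\Sigma$. Under the assumptions of Theorem 1, this subset is dense.*

*Proof.* Let $N_m$ be the set of $x\in\Sigma$ for which some absolutely continuous $w$ satisfies
$$w(a)=0,\qquad\|w\|_\infty\ge1/m,\qquad\dot x(t)\pm\dot w(t)\in F(t,x(t))\ \text{ a.e.}\tag{4.1}$$
The last condition is a differential inclusion for the pair $(x,w)$. Its right hand side $\{(y,v);\ y\pm v\in F(t,x)\}$ is a fixed linear image of $F(t,x)\times F(t,x)$, hence it is continuous with compact convex values. A bound on $x$ gives a bound on $\dot w$, and so on $w$. Lemma 1, applied to these pairs, shows that $N_m$ is closed.

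If $x$ is extremal, the inclusion in (4.1) forces $\dot w=0$ a.e., so $x$ lies in no $N_m$. If $x$ is not extremal, let $v(t)$ be the lexicographically largest vector with $\dot x(t)\pm v(t)\in F(t,x(t))$. As in Step 3, $v$ is bounded, measurable, and nonzero wherever $\dot x(t)$ is not an extreme point. Then $w(t)=\int_a^tv(s)\,ds$ satisfies (4.1) for some $m$.

The set of extremal solutions is therefore $\Sigma\setminus\bigcup_mN_m$, a $G_\delta$. The density statement is contained in Theorem 1. ∎

The *likelihood* [3] of a solution is
$$L(x)=\Big(\int_a^bh^2\big(\dot x(t),F(t,x(t))\big)\,dt\Big)^{1/2}.$$
The integrand is known to be measurable, but for what follows one may equally read this as an upper integral.

**Theorem 2** ([6, Theorem 1]). *These three statements are equivalent.*

1. *In every nonempty $\Sigma(a,b,p,q)$, the extremal solutions form a dense $G_\delta$.*
2. *$F$ has the bang-bang property.*
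3. *On every nonempty $\Sigma(a,b,p,q)$, the infimum of $L$ is zero.*

*Proof.* Clearly (1) implies (2).

To see that (2) implies (3), let $y\in\operatorname{ext}K$ and let $f$ be as in (2.1). For $0<s<1$, the point $y$ is a strict convex combination of the averages of $f$ over $[0,s]$ and $[s,1]$, both of which lie in $K$. Hence $\int_0^sf=sy$ for all $s$, so $f=y$ a.e. and $h(y,K)=0$. Thus $L$ vanishes on extremal solutions.

Now assume (3). If $x\in N_m$, then (4.1) and (2.2) give
$$\frac1m\le\int_a^b|\dot w|\,dt\le\sqrt{b-a}\;L(x).\tag{4.2}$$
Given $x^*\in\Sigma$ and $\eta>0$, take the partition of Step 2. Following [6], replace $x^*$ on each subinterval by a solution with the same endpoints and small likelihood. The resulting $x\in\Sigma$ satisfies (3.1), and it violates (4.2) if these likelihoods are small enough. So each closed set $N_m$ is nowhere dense in $\Sigma$, and (1) follows from Baire's theorem. ∎

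This last implication is the only place where Baire's theorem appears. Neither Theorem 1 nor Proposition 1 depends on it.

## 5 - An example.

Condition (C2′) also shortens the applications. We illustrate this with [6, Proposition 1], where a single computation now checks both hypotheses.

**Proposition 2.** *Let $\varphi(t,x)$ be positive, continuous, and convex in $x$. Let $U\subset\mathbb R^n$ be a compact convex set with $0\in U$. Then $F(t,x)=\varphi(t,x)U$ has the bang-bang property.*

*Proof.* Fix $(t,x)$ and a subgradient $\xi$ of $\varphi(t,\cdot)$ at $x$. Set
$$\varphi_0=\varphi(t,x),\qquad \ell(z)=\varphi_0+\xi\cdot z,\qquad \rho(t,x)=\frac{\varphi_0}{2(1+|\xi|)}.$$
Subgradients are locally bounded, so $\rho$ has a positive infimum on compact sets. For $|z|\le\rho(t,x)$ we have $\varphi_0/2\le\ell(z)\le\varphi(t,x+z)$.

Let $y=\varphi_0u$ with $u\pm d\in U$. Putting $Az=(\xi\cdot z)u$ and $v=\varphi_0d/2$, we obtain for these $z$
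$$y+Az\pm v=\ell(z)\Big(u\pm\frac{\varphi_0}{2\ell(z)}\,d\Big)\in\ell(z)U\subseteq F(t,x+z).$$
The choice $d=0$ gives (C1). If $y$ is not an extreme point, we can take $d\ne0$, which gives (C2′). Theorem 1 applies, by Remark 1. ∎

## References

[1] Z. Artstein, Discrete and continuous bang-bang and facial spaces, or: look for the extreme points, *SIAM Rev.* **22** (1980), 172-185.

[2] E. J. Balder, New existence results for optimal controls in the absence of convexity: the importance of extremality, *SIAM J. Control Optim.* **32** (1994), 890-916.

[3] A. Bressan, The most likely path of a differential inclusion, *J. Differential Equations* **88** (1990), 155-174.

[4] A. Bressan, Extremal solutions of differential inclusions via Baire category: a dual approach, *J. Differential Equations* **255** (2013), 2392-2399.

[5] A. Bressan, M. Mazzola and K. T. Nguyen, The bang-bang theorem via Baire category. A dual approach, *NoDEA Nonlinear Differential Equations Appl.* **23** (2016).

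[6] A. Bressan and B. Piccoli, A Baire category approach to the bang-bang property, *J. Differential Equations* **116** (1995), 318-337. Results are numbered here as in arXiv:funct-an/9205001.

[7] A. Cellina, On the differential inclusion $x'\in[-1,+1]$, *Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur.* **69** (1980), 1-6.

[8] A. Cellina and G. Colombo, On a classical problem of the calculus of variations without convexity assumptions, *Ann. Inst. H. Poincaré Anal. Non Linéaire* **7** (1990), 97-106.

[9] F. S. De Blasi and G. Pianigiani, Differential inclusions in Banach spaces, *J. Differential Equations* **66** (1987), 208-229.

[10] A. F. Filippov, On certain questions in the theory of optimal control, *SIAM J. Control* **1** (1962), 76-84.

[11] H. Hermes and J. P. LaSalle, "Functional Analysis and Time Optimal Control", Academic Press, 1969.

[12] J. Lindenstrauss, A short proof of Liapounoff's convexity theorem, *J. Math. Mech.* **15** (1966), 971-972.

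[13] M. Mazzola and K. T. Nguyen, Lyapunov's theorem via Baire category, arXiv:1805.05035 (2018).

[14] S. Zagatti, Minimization of non quasiconvex functionals by integro-extremization method, *Discrete Contin. Dyn. Syst.* **21** (2008), 625-641.
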